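\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bi}{\mathbf i}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A Sharp Bernstein--von Mises Theorem for\\ Generalized Fiducial Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized fiducial density is a likelihood multiplied by a data-dependent Jacobian. Known Bernstein--von Mises (BvM) theorems for it assume that the Jacobian converges uniformly near the true parameter and is suitably dominated elsewhere. For real responses, possibly with covariates and serial dependence, we replace these assumptions by one condition on the true distribution: finite variance if the fiducial distribution is built from the $l_\infty$ norm, and a Poincar\'e inequality if it is built from the $l_2$ norm. The only global requirements are a testing condition and a bound on the number of solutions of the data generating equations. Both conditions on the true distribution are sharp: every positive continuous density on an interval that violates one of them lies in a regular, testable model for which the theorem fails. After a bounded transformation of i.i.d.\ data, the $l_\infty$ theorem needs no condition on the true distribution, and at almost every parameter it needs no tests. We also give a necessary and sufficient condition for the BvM property under general local asymptotic normality, and we remove the separation constraints from the fiducial theory of free-knot splines.
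\end{abstract}

\section{Introduction}\label{s:intro}

Generalized fiducial inference (GFI) develops the proposal of \citet{fisher} to obtain a distribution on the parameter space without a prior. One writes the data as a function of the parameter and of noise with a known law, and inverts this relation \citep{hannig09,hannig16}. The resulting generalized fiducial distribution (GFD) has a density proportional to the likelihood times a Jacobian. Its main frequentist justification is the Bernstein--von Mises (BvM) property, by which it is asymptotically normal with an efficient center and covariance.

Fiducial BvM theorems were proved under classical smoothness conditions by \citet{hannig09} and \citet{sonderegger}. The most general result we know is Theorem~3.1 of \citet{borgert}, which works under local asymptotic normality (LAN) and underlies the recent applications of \citet{flury} and \citet{thomas}. In addition to LAN and tests, it asks that the Jacobian converge locally uniformly to a positive limit, and that the likelihood split into two factors, one of which controls the Jacobian away from the truth. These hypotheses must be checked model by model. Since the Jacobian is computed from the model, one would like to know whether they are needed, or whether the conditions of Le Cam's Bayesian theorem already suffice.

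The objective of this paper is to answer that question for real responses. The answer depends on the norm used to define the GFD, and on the true distribution. With the $l_\infty$ norm, the BvM property holds in all regular testable models through a given distribution exactly when that distribution has finite variance. With the $l_2$ norm, it does so exactly when the distribution satisfies a Poincar\'e inequality. A bound on the number of solutions of the data generating equations is assumed throughout this statement, since otherwise the GFD can be improper. The positive results assume nothing about convergence, moments or domination of the Jacobian, and they allow covariates and dependence.

Section~\ref{s:background} reviews earlier results and the fiducial density. Section~\ref{ss:main} states the theorems, and Section~\ref{ss:splines} applies them to free-knot splines. Section~\ref{s:examples} contains further applications, and examples showing that the remaining hypotheses cannot be dropped. The proofs are in the appendices.

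\section{Background}\label{s:background}

\subsection{Bernstein--von Mises results}

For i.i.d.\ data, the Bayesian theorem of \citet{lecam}, in the form of \citet[Theorem~10.1]{vaart}, has three hypotheses. The model is differentiable in quadratic mean (DQM) at $\theta_0$ with nonsingular information. There are uniformly consistent tests of $\theta_0$ against the complement of each neighborhood. The prior has a density that is continuous and positive at $\theta_0$. \citet{doob} showed that posterior consistency needs only identifiability, if one accepts a null set of exceptional parameters.

\citet{borgert} adapt Le Cam's argument to GFDs. Their Assumption~1 is LAN at rate $\sqrt n$. Their Assumptions~2 and~3 make the Jacobian uniformly close, near $\theta_0$, to a fixed prior density. Their Assumption~4 is a factorization $p_\theta=p^1_\theta p^2_\theta$ such that $p^2_\theta$ times the Jacobian has an integrable deterministic majorant away from $\theta_0$. Their Assumption~5 asks for tests with exponentially small errors under both $p_\theta$ and $p^1_\theta$. They relate the factorization to the training samples of \citet{berger}. BvM results for discretized data \citep{hannig13} and higher-order expansions \citep{majumder} address different questions.

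\subsection{Mechanics of generalized fiducial inference}

Let $\Theta\subset\R^d$ be open, and let a data generating algorithm (DGA) $\mathbf Y=G(\mathbf U,\theta)$ produce data $\mathbf Y\in\R^n$. The GFD is the limit law of the parameter that best fits the observed data, given that the fit is within a tolerance tending to zero. Under the conditions of \citet[Theorem~1]{hannig16} its density is
\begin{equation}\label{eq:gfd}
r(\theta\mid\mathbf y)\propto p_\theta(\mathbf y)J(\mathbf y,\theta),\qquad
J(\mathbf y,\theta)=\Big(n^{-d}\sum_{\bi}|\det V_{\bi}|^q\Big)^{1/q}.
\end{equation}
Here $V$ is the $n\times d$ matrix $\nabla_\theta G(\mathbf u,\theta)$ evaluated at $\mathbf u=G^{-1}(\mathbf y,\theta)$. The sum is over the $d$-element subsets $\bi$ of $\{1,\dots,n\}$, and $V_\bi$ consists of the rows in $\bi$. The exponent records the norm in which the fit is measured:
\[
q=1\ \text{ for the $l_\infty$ norm},\qquad q=2\ \text{ for the $l_2$ norm}.
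\]
For $q=2$, the Cauchy--Binet formula gives $J=\det(n^{-1}V^\top V)^{1/2}$.

We take \eqref{eq:gfd} as the definition of the GFD $R$, with density zero where the likelihood vanishes. We write $R^B$ for the distribution obtained by normalizing \eqref{eq:gfd} over a set $B$. If a normalizing constant is zero or infinite, all total variation distances involving that distribution are set to one.

\section{A sharp Bernstein--von Mises theorem}\label{s:bvm}

\subsection{Motivation}

Consider i.i.d.\ real observations generated as $Y_t=F_\theta^{-1}(U_t)$. The rows of $V$ are $-\dot F_\theta(Y_t)/p_\theta(Y_t)$, where $\dot F_\theta(y)=\int_{-\infty}^y\dot\ell_\theta\, p_\theta$ and $\dot\ell_\theta$ is the score. DQM controls the score in $L^2(P_\theta)$. It therefore controls the $q$th moment of the rows when
\[
s\mapsto \frac1{p_\theta(y)}\int_{-\infty}^y s\,p_\theta
\]
is bounded from the centered functions in $L^2(P_\theta)$ to $L^q(P_\theta)$. This is a weighted Hardy inequality \citep{muckenhoupt}. It is dual to finiteness of the variance when $q=1$, and to the Poincar\'e inequality when $q=2$. In the second case, the second moment matrix of the rows is the Wasserstein information of \citet{lizhao}, who also relate it to Fisher information and Poincar\'e inequalities. The corresponding prior is that of \citet{lirubio}.

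This observation does not yet give a theorem. We assume the inequality at $\theta_0$ only, and at other parameters the Jacobian may have poles and infinite moments. A pole arises where $p_\theta(Y_t)$ is small, so it is offset by the likelihood. We exploit this by bounding the product of likelihood and Jacobian with a single supermartingale.

\subsection{Problem setup and regularity conditions}\label{ss:setup}

All probabilities and expectations are under the true parameter $\theta_0$ unless indicated. Let $r_n$ be invertible matrices with $r_n^{-1}\to0$. Write $L_n(h)$ and $J_n(h)$ for the likelihood ratio and the Jacobian at $\theta_0+r_n^{-1}h$, both zero outside $\Theta$. The likelihood may be a conditional one; we use only that $EL_n(h)\le1$. The model is LAN if, for each $h$,
\[
L_n(h)/\Lambda_n(h)\overset{P}{\to}1,\qquad \Lambda_n(h)=\exp\big(h^\top\Delta_n-\tfrac12h^\top I_0h\big),
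\]
where $I_0$ is positive definite and $\Delta_n$ converges in law to $N(0,I_0)$. We say that $R$ has the \emph{BvM property} if
\[
\big\|R_{r_n(\theta-\theta_0)}-N(I_0^{-1}\Delta_n,I_0^{-1})\big\|_{TV}\overset{P}{\to}0,
\]
where $R_{r_n(\theta-\theta_0)}$ is the law of $r_n(\theta-\theta_0)$ under $R$. We call $R$ \emph{consistent} if $R(B_\delta)\to1$ in probability for every $\delta>0$, where $B_\delta$ is the ball of radius $\delta$ around $\theta_0$.

Theorem~\ref{thm:criterion} holds in this generality. The other results concern the following setting, with $r_n=\sqrt n$. The sequence $Z_t=(X_t,Y_t)$ is stationary and ergodic, $Y_t$ is real, and $X_t$ has law $Q$ on an arbitrary measurable space. Given $\mathcal F_t=\sigma(Z_1,\dots,Z_{t-1},X_t)$, the response $Y_t$ has Lebesgue density $p_{\theta_0}(\cdot\mid X_t)$. Thus $X_t$ may contain covariates and past responses, or be absent. The likelihood is $\prod_t p_\theta(Y_t\mid X_t)$, with $p_\theta(y\mid x)$ jointly measurable.

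The DGA is $Y_t=F_\theta^{-1}(U_t\mid X_t)$. As in the autoregressive example of \citet{borgert}, it is differentiated with $X_t$ held at its observed value. The rows of $V$ are then
\[
V_t(\theta)=-\dot F_\theta(Z_t)/p_\theta(Z_t),
\]
where we write $p_\theta(z)$ for $p_\theta(y\mid x)$, and similarly for other functions. Any DGA that is smooth and strictly monotone in a scalar noise variable has the same rows.

Put $\xi_\theta=\sqrt{p_\theta}$, and let $\|\cdot\|$ be the norm of $L^2(dy)$. We suppose throughout that, for each $x$, the map $\theta\mapsto\xi_\theta(\cdot\mid x)$ is locally Lipschitz into $L^2(dy)$. By Rademacher's theorem it has a derivative $\dot\xi_\theta$ at almost every $\theta$, and there
\begin{equation}\label{eq:flux}
\dot F_\theta(y\mid x)=2\int_{-\infty}^y\xi_\theta\dot\xi_\theta=-2\int_y^\infty\xi_\theta\dot\xi_\theta .
\end{equation}
The subscript $0$ stands for $\theta_0$.

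\begin{assumption}[Strict differentiability in quadratic mean]\label{as:dqm}
The derivative $\dot\xi_0$ exists for $Q$-almost every $x$, and $I_0=4E\int\dot\xi_0\dot\xi_0^\top dy$ is finite and nonsingular. If $\omega_\delta(x)$ is the Lipschitz constant on $B_\delta$ of $\theta\mapsto\xi_\theta-(\theta-\theta_0)^\top\dot\xi_0$, then $E\omega_\delta(X)^2\to0$ as $\delta\to0$.
\end{assumption}

Without covariates, this holds when $\theta\mapsto\xi_\theta$ is continuously differentiable near $\theta_0$ and the information is nonsingular. That is the usual definition of a regular parametric model. The score is $\dot\ell=2\dot\xi_0/\xi_0$, and $\Delta_n=n^{-1/2}\sum_t\dot\ell(Z_t)$.

\begin{assumption}[Variance or Poincar\'e condition]\label{as:poincare}
If $q=1$, then $E\Var(Y\mid X)<\infty$. If $q=2$, there is a constant $C_P$ such that, for $Q$-almost every $x$ and all bounded Lipschitz $g$,
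\[
\Var\big(g(Y)\mid X=x\big)\le C_P\,E\big(g'(Y)^2\mid X=x\big).
\]
\end{assumption}

This assumption involves only the true distribution, and not the model around it. The next one is used only for noncompact parameter sets. Let
\[
T(z_1,\dots,z_d)=\int_\Theta\big|\det\big(\dot F_\theta(z_1),\dots,\dot F_\theta(z_d)\big)\big|\,d\theta .
\]

\begin{assumption}[Multiplicity]\label{as:mult}
For every $c>0$, $P\big(\max_\bi T(Z_\bi)\le e^{cn}\big)\to1$.
\end{assumption}

By the area formula \citep[Section~3.3]{evans}, $T$ is the average over $u\in(0,1)^d$ of the number of solutions of $F_\theta(z_j)=u_j$, $j=1,\dots,d$, at which the determinant is nonzero. So $T\le1$ if $d$ observations and their noise variables determine $\theta$, and any uniform bound on the number of such solutions implies Assumption~\ref{as:mult}.

Finally, we use either Le Cam's testing condition or, for dependent data, a condition of Wald's type.
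\begin{itemize}
\item[(T1)] The $Z_t$ are i.i.d., and for each $\delta>0$ there are tests $\phi_n$ with $E_{\theta_0}\phi_n\to0$ and $\sup_{\theta\notin B_\delta}E_\theta(1-\phi_n)\to0$. Under $\theta$, the $Z_t$ are i.i.d.\ with law $Q(dx)\,p_\theta(y\mid x)\,dy$.
\item[(T2)] For each $\delta>0$ there is $c>0$ such that, with probability tending to one, $\prod_{t\notin\bi}(p_\theta/p_0)(Z_t)\le e^{-cn}$ for all $\bi$ and all $\theta\notin B_\delta$.
\end{itemize}

\subsection{Main results}\label{ss:main}

We begin with an elementary criterion, valid for any DGA and any norming.

\begin{theorem}\label{thm:criterion}
Under LAN, $R$ has the BvM property if and only if there are positive random variables $c_n$ such that the following hold.
\begin{itemize}
\item[(a)] For every $M$, $\int_{|h|\le M}\min\{1,|J_n(h)/c_n-1|\}\,dh\to0$ in probability.
\item[(b)] For every $\varepsilon>0$ there are $M<\infty$ and events $\Omega_n$ with $\limsup P(\Omega_n^c)\le\varepsilon$ and
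\[
\limsup_n\int E\Big[\one_{\Omega_n}L_n(h)\frac{J_n(h)}{c_n}\one\{|h|>M\text{ or }J_n(h)>2c_n\}\Big]dh\le\varepsilon .
\]
\end{itemize}
Under (a) and (b), $\int|L_nJ_n/c_n-\Lambda_n|\,dh\to0$ in probability.
\end{theorem}

Being necessary, these conditions hold whenever the theorem of \citet{borgert} applies. They require neither uniform convergence nor a limit for the Jacobian. In the Cauchy location--scale model, for instance, the $l_2$ Jacobian is the sample standard deviation divided by $\sigma$. It diverges, but it satisfies (a).

The main theorem derives (a) and (b) from the model.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:dqm} and~\ref{as:poincare} hold.
\begin{itemize}
\item[(i)] The model is LAN, and there are constants $\delta,J_0>0$ such that
\begin{equation}\label{eq:local}
\int_{|h|<\delta\sqrt n}\big|L_n(h)J_n(h)/J_0-\Lambda_n(h)\big|\,dh\overset{P}{\to}0 .
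\end{equation}
Hence $R^{B_\delta}$ has the BvM property, and $R$ has it if and only if $R$ is consistent.
\item[(ii)] If Assumption~\ref{as:mult} and either (T1) or (T2) hold, then $R$ has the BvM property.
\item[(iii)] Let $\Theta_0\subset\Theta$ be compact with $\theta_0$ in its interior. Suppose that each $\theta_1\in\Theta_0\setminus\{\theta_0\}$ satisfies $E\int|p_{\theta_1}-p_0|\,dy>0$ and has a neighborhood on which the Lipschitz constant of $\theta\mapsto\xi_\theta(\cdot\mid x)$ belongs to $L^2(Q)$. Then $R^{\Theta_0}$ has the BvM property.
\end{itemize}
\end{theorem}

Assumption~\ref{as:poincare} cannot be weakened for any positive continuous density on an interval.

\begin{theorem}\label{thm:converse}
Let $q\in\{1,2\}$, and let the density $p$ be continuous and positive on an open interval and zero elsewhere. Consider all i.i.d.\ models without covariates that have $p_{\theta_0}=p$ and satisfy Assumptions~\ref{as:dqm} and~\ref{as:mult} and (T1). The BvM property holds in all of them if and only if $p$ satisfies Assumption~\ref{as:poincare}.

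If $p$ violates Assumption~\ref{as:poincare}, there is such a model with $d=1$, with $\theta\mapsto\xi_\theta$ one-to-one and continuously differentiable, and with $T$ bounded, for which
\[
R\big(|\theta-\theta_0|\le k/\sqrt{n_k}\big)\overset{P}{\to}0\qquad(k\to\infty)
\]
along some sequence of sample sizes $n_k$.
\end{theorem}

Thus the two norms are not interchangeable, even to first order. Log-concave densities satisfy a Poincar\'e inequality \citep{bobkov}, and both norms work for them. A Poincar\'e inequality forces exponential tails \citep{gromov}. So at a lognormal distribution, or a Student distribution with more than two degrees of freedom, the $l_\infty$ GFD has the BvM property in every model of Theorem~\ref{thm:converse}, while the $l_2$ GFD fails in some.

A monotone transformation of the data changes the GFD but not the statistical experiment. \citet{majumder} used this freedom to improve higher-order coverage. Here it removes the condition on the true distribution, and it also yields a fiducial analogue of Doob's theorem.

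\begin{theorem}\label{thm:universal}
Consider an i.i.d.\ model without covariates in which $\theta\mapsto\xi_\theta$ is one-to-one and continuously differentiable on $\Theta$, the information is everywhere nonsingular, and $T$ is bounded. Let $R$ be the $l_\infty$ GFD computed from $\arctan Y_1,\dots,\arctan Y_n$. Then $R$ has the BvM property at every $\theta_0$ where (T1) holds. Without any testing condition, it has the BvM property at Lebesgue-almost every $\theta_0$.
\end{theorem}

The dimension $d$ is fixed in all of these results, and we obtain no rates. For vector responses the model does not determine the Jacobian, and there we have only Theorem~\ref{thm:criterion}.

\subsection{Fiducial theory for free-knot spline models}\label{ss:splines}

Let the $X_t$ be i.i.d.\ with a positive density on $[a,b]$, and let $Y_t=g_\theta(X_t)+\sigma U_t$ with independent standard normal errors. Here
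\[
g_\theta(x)=\sum_{j=0}^k\alpha_jx^j+\sum_{j=1}^\kappa\alpha_{k+j}(x-\tau_j)_+^k,\qquad \theta=(\alpha,\tau,\sigma).
\]
\citet{sonderegger} treated degrees $k\ge4$. \citet{borgert} treat $k\ge1$ on a parameter space in which the knots stay a fixed distance from each other and from the endpoints, and the $|\alpha_{k+j}|$ are bounded away from zero. These constraints are unnecessary.

\begin{corollary}
Let $k\ge1$ and $\Theta=\{\alpha\in\R^{k+\kappa+1},\ a<\tau_1<\dots<\tau_\kappa<b,\ \sigma>0\}$. If the true coefficients $\alpha_{k+1},\dots,\alpha_{k+\kappa}$ are nonzero, then the $l_2$ and $l_\infty$ GFDs have the BvM property.
\end{corollary}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm:main}(ii).

\emph{Assumptions~\ref{as:dqm} and~\ref{as:poincare}.} The map $\theta\mapsto g_\theta(x)$ is locally Lipschitz, uniformly in $x$. It is continuously differentiable near $\theta_0$ unless $x$ is a true knot. Hence $\omega_\delta$ is bounded for small $\delta$ and tends to zero almost everywhere. The functions $x^j$, $(x-\tau_j)_+^k$ and $(x-\tau_j)^{k-1}\one\{x>\tau_j\}$ are linearly independent, so $I_0$ is nonsingular. The Gaussian Poincar\'e inequality gives $C_P=\sigma_0^2$.

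\emph{Assumption~\ref{as:mult}.} Fix $z_1,\dots,z_d$. Up to a null set, $\Theta$ splits into at most $(d+1)^\kappa$ open cells according to the positions of the knots among the $x_j$. On each cell, the equations $F_\theta(z_j)=u_j$ are equivalent to $d$ polynomial equations in $\theta$ of degree at most $k+1$. B\'ezout's theorem gives $T\le(d+1)^\kappa(k+1)^d$.

\emph{Condition (T1).} It suffices to show that $\theta_l\to\theta_0$ whenever the law of $(X,Y)$ under $\theta_l$ converges weakly to its law under $\theta_0$. Indeed, finitely many bounded continuous functions then separate $\theta_0$ from $\Theta\setminus B_\delta$, and their sample means give the tests.

Pass to a subsequence along which the knots converge. On a closed interval $D$ that avoids the limiting knots, $g_{\theta_l}$ is eventually a polynomial. Tightness bounds $\sigma_l$, and then the coefficients of this polynomial. Every limit point gives the true law on $\{X\in D\}$. Thus $\sigma_l\to\sigma_0$, the function $g_{\theta_0}$ is a polynomial on $D$, and $g_{\theta_l}\to g_{\theta_0}$ there. Each of the $\kappa$ true knots must therefore be a limiting knot, so $\tau_l$ converges to the true knot vector. Convergence of the polynomial pieces gives convergence of $\alpha_l$.
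\end{proof}

\section{Examples}\label{s:examples}

\begin{example}[Triangular distribution]
For the triangular density on $(0,1)$ with mode $\theta$, the map $\theta\mapsto\xi_\theta$ is continuously differentiable into $L^2$, with information $1/\{\theta(1-\theta)\}$. The density is log-concave. The function $F_\theta(y)$ is monotone in $\theta$, so $T\le1$. The mean $(1+\theta)/3$ provides tests. Theorem~\ref{thm:main}(ii) gives the BvM property for both norms. This recovers the $l_2$ result of \citet{borgert} without examining the Jacobian.
\end{example}

\begin{example}[Autoregression]
Let $Y_t=\beta^\top X_t+\sigma U_t$ be a stationary Gaussian autoregression, where $X_t$ is the vector of lags, and condition on the initial values. Assumptions~\ref{as:dqm} and~\ref{as:poincare} hold. The data generating equations are linear in $(\beta,\sigma)$, so $T\le1$. The sample second moments of $(X_t,U_t)$ with $d$ terms deleted converge uniformly over the deleted set. With $\Sigma=EX_tX_t^\top$ and any $\zeta>0$, the logarithm of the product in (T2), divided by $n-d$, is therefore at most
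\[
\log\frac{\sigma_0}{\sigma}+\frac{1+\zeta}2-(1-\zeta)\frac{\sigma_0^2+(\beta-\beta_0)^\top\Sigma(\beta-\beta_0)}{2\sigma^2}
\]
with probability tending to one. For small $\zeta$ the supremum of this expression outside $B_\delta$ is negative, so Theorem~\ref{thm:main}(ii) applies.

Part (iii) covers identifiable, stationary and ergodic nonlinear autoregressions $Y_t=g_\beta(X_t)+\sigma U_t$ on compact parameter sets. It is enough that $g_\beta$ be continuously differentiable in $\beta$, that its gradient have locally a square-integrable envelope, and that $I_0$ be nonsingular. Laplace errors are allowed with either norm. Student errors with finite variance are allowed with the $l_\infty$ norm.
\end{example}

\begin{example}[The other hypotheses cannot be dropped]
In each case below, $Y_t=\mu(\theta)+\sigma(\theta)U_t$ with i.i.d.\ standard normal $U_t$, so Assumption~\ref{as:poincare} holds.

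\emph{Strictness in Assumption~\ref{as:dqm}.} Take $\sigma=1$ and $\mu(\theta)=\theta+\frac12\theta^2\sin(1/\theta)$ for $|\theta|<1/4$, with $\mu(0)=0$. The model is Lipschitz and is DQM at $\theta_0=0$. It has $T\le1$ and satisfies (T1). But $J_n(h)=1-\frac12\cos(\sqrt n/h)+o(1)$, which violates Theorem~\ref{thm:criterion}(a).

\emph{Assumption~\ref{as:mult}.} Take $(\mu,\sigma)=(\rho\cos\theta,\,3+\rho\sin\theta)$ for $\theta\in\R$, where $\rho=1+(1+e^\theta)^{-1}$. The radius $\rho$ is strictly monotone, so (T1) holds everywhere. The curve has speed at least one and stays in a compact subset of $\{\sigma>0\}$. Since $V_t=\mu'+\sigma'(Y_t-\mu)/\sigma$, both the likelihood and $|V_1|+|V_2|$ are bounded below in $\theta$ when $Y_1\ne Y_2$. Thus \eqref{eq:gfd} is almost surely improper for every $n\ge2$.

\emph{Tests.} Let $(\mu,\sigma)$ be a smooth curve on $(-2,2)$ with nonzero velocity. Suppose it is one-to-one on $\Theta=(-1,1)$ and takes the same value at $0$ and at $1$. The model on $\Theta$ is identifiable and $T$ is bounded. Let $\theta_0=0$, and apply \eqref{eq:local} to the extended model at both $0$ and $1$. The integrals of likelihood ratio times Jacobian over $(-\delta,\delta)$ and over $(1-\delta,1)$ both have exact order $n^{-1/2}$ in probability. Hence $R$ is inconsistent. The same argument applies after the arctangent transformation, so the exceptional set in Theorem~\ref{thm:universal} can be nonempty.
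\end{example}

\appendix

\section{Proof of Theorem~\ref{thm:criterion}}

For each $h$, $L_n(h)$ has mean at most one and converges in law to a variable of mean one. It is therefore uniformly integrable, and $EL_n(h)\to1$. Hence $E[|L_n(h)-\Lambda_n(h)|\one\{|\Delta_n|\le A\}]\to0$ for every $A$. By dominated convergence in $h$,
\begin{equation}\label{eq:L1}
\int_{|h|\le M}|L_n-\Lambda_n|\,dh\overset P\to0\qquad\text{for every }M.
\end{equation}
Put $f_n=L_nJ_n/c_n$. The normalization of $\Lambda_n$ is the density of $N(I_0^{-1}\Delta_n,I_0^{-1})$, and both $\int\Lambda_n$ and its reciprocal are $O_P(1)$. So the BvM property is equivalent to the existence of $c_n$ with
\begin{equation}\label{eq:equiv}
\int|f_n-\Lambda_n|\,dh\overset P\to0 .
\end{equation}
For the forward implication, take $c_n=\int L_nJ_n/\int\Lambda_n$ when this is positive and finite, and $c_n=1$ otherwise. Now write $f_n=f_n'+f_n''$, where $f_n'=f_n\one\{|h|\le M,\ J_n\le2c_n\}$.

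Assume (a) and (b). On $|h|\le M$ we have $|f_n'-L_n|\le L_n\min\{1,|J_n/c_n-1|\}$. Since $\sup_h\Lambda_n=O_P(1)$, (a) and \eqref{eq:L1} give
\[
\int|f_n-\Lambda_n|\le o_P(1)+\int f_n''+\int_{|h|>M}\Lambda_n .
\]
By (b) and Markov's inequality, $\limsup P(\int f_n''>\sqrt\varepsilon)\le\varepsilon+\sqrt\varepsilon$. Enlarging $M$ preserves (b) and makes the last integral small in probability, uniformly in $n$. This proves \eqref{eq:equiv}.

Conversely, assume \eqref{eq:equiv}. On $|h|\le M$ the function $1/\Lambda_n$ is uniformly $O_P(1)$. So $f_n/\Lambda_n$ and $L_n/\Lambda_n$ both tend to one in measure there, in probability, which gives (a). Moreover,
\[
\int f_n''\le\int|f_n-\Lambda_n|+\int_{|h|\le M}\Lambda_n\one\{J_n>2c_n\}+\int_{|h|>M}\Lambda_n .
\]
The first two terms are $o_P(1)$. For large $M$, condition (b) therefore holds with $\Omega_n=\{\int f_n''\le\varepsilon\}$. \qed

\section{Proof of Theorem~\ref{thm:main}}

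\subsection{Notation and local asymptotic normality}

Write $h=\sqrt n(\theta-\theta_0)$, $L_t=(p_\theta/p_0)(Z_t)$ and $L=\prod_{t\le n}L_t$. When $h$ is fixed, $\theta$ is $\theta_0+h/\sqrt n$. By Fubini's theorem, for almost every $\theta$ the derivative $\dot\xi_\theta$ exists for $Q$-almost every $x$. We consider only such $\theta$, and only those $h$ that give such a $\theta$ for all large $n$. This discards null sets. Let $P_x$ be the law with density $p_0(\cdot\mid x)$, and let $\|\cdot\|_{q,x}$ be the norm of $L^q(P_x)$.

Fix $\delta_0$ with $B_{\delta_0}\subset\Theta$ and $E\omega_{\delta_0}^2<\infty$. Put $m(x)=1+\|\dot\xi_0\|+\sqrt d\,\omega_{\delta_0}(x)$, so that $Em^2<\infty$. For $\theta\in B_\delta$ and $\delta\le\delta_0$,
\[
\|\xi_\theta-\xi_0\|\le m|\theta-\theta_0|,\qquad\|\dot\xi_\theta\|\le m,\qquad\|\dot\xi_\theta-\dot\xi_0\|\le\sqrt d\,\omega_\delta .
\]
Since $\omega_\delta$ is monotone in $\delta$, it tends to zero $Q$-almost everywhere. Since $\xi_\theta\ge0$, the derivative $\dot\xi_0$ vanishes almost everywhere on $\{\xi_0=0\}$, where we set $\dot\ell=0$. Also $\int\dot\ell\,p_0\,dy=0$.

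LAN follows by the standard argument \citep[cf.][]{swensen}. Fix $h$ and let $w_t=2(\sqrt{L_t}-1)$. Assumption~\ref{as:dqm} gives $E|w_t-h^\top\dot\ell(Z_t)/\sqrt n|^2=o(1/n)$, and $E(w_t\mid\mathcal F_t)=-\|\xi_\theta-\xi_0\|^2$ evaluated at $X_t$. Orthogonality of martingale differences and the ergodic theorem yield
\[
\sum_tw_t=h^\top\Delta_n-\tfrac14h^\top I_0h+o_P(1),\qquad\sum_tw_t^2\overset P\to h^\top I_0h,\qquad\max_t|w_t|\overset P\to0 .
\]
Expanding $\log L=2\sum_t\log(1+w_t/2)$ gives the LAN expansion. The central limit theorem for stationary ergodic martingale differences \citep{billingsley} applies to $\Delta_n$. Finally, $EL\le1$ by successive conditioning.

\subsection{Three lemmas}

Put $K(x)^2=2\Var(Y\mid X=x)$ if $q=1$, and $K^2=2C_P$ if $q=2$. In both cases $EK^2<\infty$ and $E(Km)^q<\infty$. Let $y_x$ be a median of $P_x$. For $f\ge0$, define $Hf(y)=\int_{-\infty}^yf$ when $y<y_x$, and $Hf(y)=\int_y^\infty f$ when $y\ge y_x$.

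\begin{lemma}\label{lem:hardy}
For $g\ge0$ in $L^2(dy)$, $\ \|H(\xi_0g)/p_0\|_{q,x}\le K(x)\|g\|$.
\end{lemma}

\begin{proof}
Let $\varphi\equiv1$ if $q=1$. If $q=2$, let $\varphi\ge0$ be bounded with compact support. Put $\Phi(y)=\int_{y_x}^y\varphi$. Then $0$ is a median of $\Phi(Y)$, and a median is within one standard deviation of the mean. So $\|\Phi\|_{2,x}^2\le2\Var_{P_x}\Phi\le K^2\|\varphi\|_{2,x}^2$. By Tonelli's theorem and the Cauchy--Schwarz inequality,
\[
\int\varphi\,\frac{H(\xi_0g)}{p_0}\,dP_x\le\int\varphi\,H(\xi_0g)\,dy=\int|\Phi|\,\xi_0g\,dy\le K\|\varphi\|_{2,x}\|g\| .
\]
This is the claim for $q=1$. It implies the claim for $q=2$ by duality.
\end{proof}

We next truncate the extreme quantiles. Fix $\eta\in(0,1)$. Constants $C$ below may depend on $\eta$, but not on $n$, $\theta$ or $x$. Put
\[
e_n(x)=\eta\,m(x)^2/n,\qquad A_n(x)=\{y:\ p_0(y\mid x)>0,\ e_n(x)\le F_0(y\mid x)\le1-e_n(x)\} .
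\]
A union bound gives
\begin{equation}\label{eq:trunc}
P\big(Y_t\notin A_n(X_t)\text{ for some }t\le n\big)\le2\eta\,Em^2 .
\end{equation}
If $A_n$ is nonempty, take $g=\xi_0\one\{F_0\notin[e_n,1-e_n]\}$ in Lemma~\ref{lem:hardy}. Then $\|g\|^2=2e_n$, and $H(\xi_0g)=e_n$ on $A_n$. Hence
\begin{equation}\label{eq:length}
\Leb(A_n)=\|\one_{A_n}/p_0\|_{1,x}\le\|\one_{A_n}/p_0\|_{q,x}\le\frac Km\sqrt{2n/\eta}.
\end{equation}
Define $W_\theta=-\one_{A_n}\dot F_\theta/p_0$ and $V^0=-\dot F_0/p_0$.

\begin{lemma}\label{lem:flux}
We have $E|V^0(Z)|^q<\infty$, and $\|W_\theta\|_{q,x}\le C(1+|h|)Km$ for $\theta\in B_{\delta_0}$. For fixed $h$, $E|W_\theta(Z)-V^0(Z)|^q\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:flux} and Lemma~\ref{lem:hardy}, $\|V^0\|_{q,x}\le2Km$. Let $S=\{\xi_\theta>2\xi_0\}$ and $\rho=\one_{S^c}\xi_\theta/\xi_0\in[0,2]$, with $0/0=0$. Then
\[
\xi_\theta\dot\xi_\theta-\xi_0\dot\xi_0=\xi_0g_\theta+\xi_\theta\dot\xi_\theta\one_S,\qquad g_\theta=\rho(\dot\xi_\theta-\dot\xi_0)+(\rho-1)\dot\xi_0 .
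\]
On $S$ we have $\xi_\theta\le2(\xi_\theta-\xi_0)$. So the $L^1(dy)$ norm of $\xi_\theta\dot\xi_\theta\one_S$ is at most $2m|h|n^{-1/2}\|\dot\xi_\theta\one_S\|$. By \eqref{eq:flux},
\[
|\dot F_\theta-\dot F_0|\le2H(\xi_0|g_\theta|)+4m|h|n^{-1/2}\|\dot\xi_\theta\one_S\| .
\]
Lemma~\ref{lem:hardy} and \eqref{eq:length} now give
\[
\|W_\theta-\one_{A_n}V^0\|_{q,x}\le C(1+|h|)K a_\theta,\qquad a_\theta=\|g_\theta\|+\|\dot\xi_\theta\one_S\|\le Cm .
\]
This proves the bound on $W_\theta$.

For fixed $h$ and almost every $x$, we have $\|\dot\xi_\theta-\dot\xi_0\|\to0$, $P_x(S)\to0$, and $\rho\to1$ in $P_x$-probability. The finite measure $|\dot\xi_0|^2dy$ is absolutely continuous with respect to $P_x$, so $a_\theta(x)\to0$. Also $\one_{A_n}(Z)\to1$ almost surely. The last claim follows by dominated convergence.
\end{proof}

Let $\tilde V_t=W_\theta(Z_t)/L_t$, with $\tilde V_t=0$ if $L_t=0$, and let $\tilde J$ be the Jacobian with these rows. If $Y_t\in A_n(X_t)$ for all $t\le n$, then $LJ=L\tilde J$. Hadamard's inequality gives $|\det\tilde V_\bi|\le\prod_{t\in\bi}|\tilde V_t|$. Expanding the product below, we obtain for every $\lambda>0$
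\begin{equation}\label{eq:product}
\tilde J\le\lambda^d\,\Pi_\lambda,\qquad\Pi_\lambda=\prod_{t=1}^n\Big(1+\frac{|\tilde V_t|^q}{\lambda^qn}\Big)^{1/q}.
\end{equation}
Define
\[
b_\lambda(x)=\int_{A_n(x)}\Big\{\Big(p_\theta^q+\frac{|\dot F_\theta|^q}{\lambda^qn}\Big)^{1/q}-p_\theta\Big\}\,dy .
\]

\begin{lemma}\label{lem:martingale}
Let $\theta\in\Theta$, let $g(x,y)$ be measurable with $|g|\le\gamma$, and put $\bar g(x)=\int g\,p_\theta\,dy$. Then
\[
E\Big[L\,\Pi_\lambda\exp\sum_{t=1}^n\big\{\bar g(X_t)-g(Z_t)-\tfrac12\gamma^2-e^{2\gamma}b_\lambda(X_t)\big\}\Big]\le1 .
\]
\end{lemma}

\begin{proof}
The conditional mean of $L_t\{1+|\tilde V_t|^q/(\lambda^qn)\}^{1/q}e^{\bar g(X_t)-g(Z_t)}$ given $\mathcal F_t$ is at most $\int e^{\bar g-g}p_\theta\,dy+e^{2\gamma}b_\lambda(X_t)$. By Hoeffding's lemma the integral is at most $e^{\gamma^2/2}$. So the conditional mean is at most $\exp\{\gamma^2/2+e^{2\gamma}b_\lambda(X_t)\}$, and the claim follows by successive conditioning.
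\end{proof}

We record a bound on $b_\lambda$ for $\theta\in B_{\delta_0}$. Let $0<\varepsilon<1$ and $D=\{\xi_\theta<(1-\varepsilon)\xi_0\}$, so that $P_x(D)\le m^2|h|^2/(\varepsilon^2n)$. Then
\begin{equation}\label{eq:b}
nb_\lambda\le\frac{\|W_\theta\|_{q,x}^q}{q\lambda^q(1-\varepsilon)^2}+\one\{q=2\}\,\frac{m|h|}{\lambda\varepsilon}\,\|W_\theta\one_D\|_{2,x}.
\end{equation}
For $q=1$ this is immediate. For $q=2$, use $(p^2+a^2)^{1/2}-p\le a^2/(2p)$ off $D$. On $D$, use $(p^2+a^2)^{1/2}-p\le a$ and the Cauchy--Schwarz inequality. Taking $\varepsilon=1/2$ and using Lemma~\ref{lem:flux},
\begin{equation}\label{eq:b2}
nb_\lambda\le C(K^2+m^2)\qquad\text{when }\lambda=(1+|h|)^2 .
\end{equation}
The same bound holds for $\lambda=1$, with a constant depending on $h$.

\subsection{Proof of part (i)}

\emph{Step 1: the Jacobian at a fixed $h$.} Since $\max_t|L_t-1|\to0$ in probability, Lemma~\ref{lem:flux} gives
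\begin{equation}\label{eq:rows}
n^{-1}\sum_t|\tilde V_t-V^0(Z_t)|^q\overset P\to0 .
\end{equation}
By the ergodic theorem, the empirical law $\nu_n$ of the $\tilde V_t$ therefore converges in probability, weakly and with $q$th moments, to the law $\nu$ of $V^0(Z)$. The function $|\det(v_1,\dots,v_d)|^q$ is continuous and bounded by $\prod_j|v_j|^q$. Hence
\[
\tilde J^q=\frac1{d!}\int|\det|^q\,d\nu_n^{\otimes d}\overset P\to\frac1{d!}\int|\det|^q\,d\nu^{\otimes d}=:J_0^q .
\]
To see that $J_0>0$, suppose that $a^\top V^0=0$ almost surely. The function $a^\top\dot F_0(\cdot\mid x)$ is absolutely continuous, so its derivative $a^\top\dot\ell\,p_0$ vanishes almost everywhere on its zero set. Then $a^\top I_0a=0$, and $a=0$. Thus $\nu$ is not carried by a hyperplane through the origin, and $J_0>0$.

As $\eta$ is arbitrary in \eqref{eq:trunc}, $J_n(h)\to J_0$ in probability. By dominated convergence, condition (a) of Theorem~\ref{thm:criterion} holds with $c_n=J_0$.

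\emph{Step 2: an integrable bound.} As in Le Cam's construction of tests, we use a truncated score. Let $s$ be $\dot\ell\,\one\{|\dot\ell|\le A\}$ minus its $P_x$-mean, so that $|s|\le2A$. Put
\[
\Gamma(x)=\int s\dot\ell^\top p_0\,dy=\int\dot\ell\dot\ell^\top\one\{|\dot\ell|\le A\}\,p_0\,dy .
\]
Choose $A$ and $c>0$ so that the smallest eigenvalue of $E\Gamma$ is at least $4c$. For $v=\theta-\theta_0$ we have
\[
p_\theta-p_0-v^\top\dot\ell\,p_0=2\xi_0(\xi_\theta-\xi_0-v^\top\dot\xi_0)+(\xi_\theta-\xi_0)^2 .
\]
So for $\theta\in B_\delta$,
\[
\Big|\int s\,p_\theta\,dy-\Gamma v\Big|\le2A(2\omega_\delta+\delta m^2)|v| .
\]
Choose $\delta\le\delta_0$ with $2A\,E(2\omega_\delta+\delta m^2)<c$. This choice does not depend on $\eta$.

Let $\Omega_n$ be the event on which all of the following hold:
\begin{itemize}
\item $Y_t\in A_n(X_t)$ for all $t\le n$, and $|\sum_ts(Z_t)|\le\sqrt{n/\eta}$;
\item $n^{-1}\sum_t(K^2+m^2)(X_t)\le1+E(K^2+m^2)$;
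\item the smallest eigenvalue of $n^{-1}\sum_t\Gamma(X_t)$ is at least $3c$;
\item $n^{-1}\sum_t2A(2\omega_\delta+\delta m^2)(X_t)\le c$.
\end{itemize}
By \eqref{eq:trunc}, Chebyshev's inequality and the ergodic theorem, $\limsup P(\Omega_n^c)\le\eta(2Em^2+4A^2)$.

Apply Lemma~\ref{lem:martingale} with $\lambda=(1+|h|)^2$ and $g=\alpha v^\top s$, where $\alpha=c/(2A^2)$. Then $\gamma=2A\alpha|v|$ is bounded and $n\gamma^2/2=c\alpha|h|^2$. On $\Omega_n$,
\[
\sum_t\{\bar g(X_t)-g(Z_t)\}\ge2c\alpha|h|^2-\alpha|h|/\sqrt\eta ,
\]
and $\sum_tb_\lambda(X_t)\le C$ by \eqref{eq:b2}. Together with \eqref{eq:product}, this gives
\begin{equation}\label{eq:dominate}
E[\one_{\Omega_n}LJ]\le C(1+|h|)^{2d}\exp\big(\alpha|h|/\sqrt\eta-c\alpha|h|^2\big),\qquad|h|<\delta\sqrt n .
\end{equation}

\emph{Step 3: uniform integrability.} Fix $h$, and put
\[
v_0=E|V^0|^q/q,\qquad N=L\,\Pi_1\exp\Big\{-\sum_tb_1(X_t)\Big\}.
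\]
Lemma~\ref{lem:martingale} with $g=0$ gives $EN\le1$. By \eqref{eq:rows} and integrability of $|V^0|^q$, we have $\max_t|\tilde V_t|^q/n\to0$, and hence $\Pi_1\to e^{v_0}$, in probability.

For $q=2$, Lemma~\ref{lem:flux} and $P(D)\to0$ give
\[
E[m\|W_\theta\one_D\|_{2,X}]\le(Em^2)^{1/2}(E|W_\theta|^2\one_D)^{1/2}\to0 .
\]
So for both values of $q$, \eqref{eq:b}, Lemma~\ref{lem:flux} and the ergodic theorem give $\sum_tb_1(X_t)\le(1-\varepsilon)^{-2}v_0+o_P(1)$, for every $\varepsilon\in(0,1)$. It follows that $(L-N)^+\to0$ in probability, and also in mean, because $L$ is uniformly integrable. Since $EN\le1$ and $EL\to1$, we conclude that $E|N-L|\to0$.

On $\Omega_n$ we have $LJ\le L\Pi_1\le C_hN$ for a constant $C_h$. By Step~1,
\begin{equation}\label{eq:ui}
E\big[\one_{\Omega_n}LJ\,\one\{J>2J_0\}\big]\le C_h\big(E|N-L|+E[L\one\{J>2J_0\}]\big)\to0 .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:dominate}, \eqref{eq:ui} and dominated convergence, the weight $J\one_{B_\delta}$ satisfies condition (b) of Theorem~\ref{thm:criterion}; choose first $\eta$ small and then $M$ large. That theorem gives \eqref{eq:local} and the BvM property of $R^{B_\delta}$. When $R$ is proper and $R(B_\delta)>0$, we have $\|R-R^{B_\delta}\|_{TV}=R(B_\delta^c)$. So consistency implies the BvM property, and the converse is clear. \qed

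\medskip
By \eqref{eq:local}, for any set $B\supset B_\delta$, the distribution $R^B$ has the BvM property as soon as
\begin{equation}\label{eq:tail}
\int_{B\setminus B_\delta}LJ\,d\theta=o_P(n^{-d/2}).
\end{equation}

\subsection{Proof of part (ii)}

Let $L_{-\bi}=\prod_{t\notin\bi}L_t$. The denominators of $V_\bi$ cancel against the likelihood, so
\begin{equation}\label{eq:leaveout}
LJ\le n^{-d/q}\sum_\bi L_{-\bi}(\theta)\,\frac{|\det(\dot F_\theta(Z_t))_{t\in\bi}|}{\prod_{t\in\bi}p_0(Z_t)} .
\end{equation}
Each summand is an unnormalized posterior whose prior is built from the $d$ omitted observations. This reading of the Jacobian as a sum over minimal samples goes back to \citet{hannig09,hannig13}. By \eqref{eq:length}, $E[\one_{A_n}(Z)/p_0(Z)]=E\Leb(A_n(X))\le C\sqrt n$.

Under (T2), with probability tending to one the integral of \eqref{eq:leaveout} over $\Theta\setminus B_\delta$ is at most
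\[
e^{-cn}\max_\bi T(Z_\bi)\Big(\sum_t1/p_0(Z_t)\Big)^d .
\]
The sum is $O_P(n^{3/2})$ by \eqref{eq:trunc} and the preceding bound. So \eqref{eq:tail} follows from Assumption~\ref{as:mult}.

Under (T1), choose a test $\phi$ of $\theta_0$ against $\Theta\setminus B_\delta$, based on a fixed number $k$ of observations, with both error probabilities at most $1/4$. Divide the sample into $n'=\lfloor n/k\rfloor$ blocks of size $k$. Let $\Omega_{n,\bi}$ be the event that the sum of $\phi$ over the blocks not meeting $\bi$ is at most $n'/2$. By the law of large numbers, $P(\bigcap_\bi\Omega_{n,\bi})\to1$. At least $n'-d$ blocks avoid $\bi$, so Hoeffding's inequality gives $c>0$ such that, for large $n$,
\[
E[\one_{\Omega_{n,\bi}}L_{-\bi}(\theta)]\le P_\theta(\Omega_{n,\bi})\le e^{-cn}\qquad(\theta\notin B_\delta).
\]
The variable $\one_{\Omega_{n,\bi}}L_{-\bi}(\theta)$ is independent of $Z_\bi$. Multiply the summand for $\bi$ in \eqref{eq:leaveout} by the indicator of
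\[
\Omega_{n,\bi}\cap\{T(Z_\bi)\le e^{cn/2}\}\cap\{Y_t\in A_n(X_t)\text{ for }t\in\bi\}.
\]
Its integral over $\Theta\setminus B_\delta$ then has expectation at most $e^{-cn/2}(C\sqrt n)^d$. There are at most $n^d$ summands. All the indicators equal one with probability at least $1-2\eta Em^2-o(1)$, and $\eta$ is arbitrary. This proves \eqref{eq:tail}. \qed

\subsection{Proof of part (iii)}

Shrink $\delta$ so that $B_\delta\subset\Theta_0$. By compactness, it suffices to show that each $\theta_1\in\Theta_0\setminus\{\theta_0\}$ has a neighborhood over which $\int LJ\,d\theta=o_P(n^{-d/2})$. Let $m_1\in L^2(Q)$ be the local Lipschitz constant at $\theta_1$. Put
\[
s=\one\{p_{\theta_1}>p_0\}-P_x(p_{\theta_1}>p_0),\qquad4c=E\int s\,p_{\theta_1}\,dy=\tfrac12E\int|p_{\theta_1}-p_0|\,dy>0 .
\]
Near $\theta_1$ we have $|\int s(p_\theta-p_{\theta_1})\,dy|\le2m_1|\theta-\theta_1|$. By the ergodic theorem there is a ball around $\theta_1$ such that, with probability tending to one, simultaneously for all $\theta$ in the ball,
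\[
\sum_t\Big\{\int s\,p_\theta(y\mid X_t)\,dy-s(Z_t)\Big\}\ge2cn .
\]
On this ball $|\dot F_\theta|\le2\sqrt d\,m_1$. Take $\lambda=n$. By \eqref{eq:length},
\[
nb_\lambda\le2\sqrt d\,m_1n^{-1/q}\Leb(A_n)\le Cm_1K,
\]
and $Em_1K<\infty$. Apply Lemma~\ref{lem:martingale} with $g=2cs$ and $\gamma=2c$, together with \eqref{eq:product}. This gives $E[\one_{\Omega_n'}LJ]\le Cn^de^{-2c^2n}$ on the ball, for events $\Omega'_n$ that do not depend on $\theta$ and have probability at least $1-2\eta Em^2-o(1)$. Integrating over the ball and letting $\eta\to0$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:converse}}

Sufficiency is Theorem~\ref{thm:main}(ii). Suppose that $p$ violates Assumption~\ref{as:poincare}, and let $\|\cdot\|_q$ denote the norm of $L^q(p\,dy)$. For a bounded function $s$ with $\int sp=0$, write $S(y)=\int_{-\infty}^ysp$.

\emph{Scores with large Jacobians.} For every $A$ there is a bounded continuous centered $s$ with $\|s\|_2=1$ and $\|S/p\|_q\ge A$. To see this for $q=2$, take a bounded Lipschitz $g$ with $\Var g>A^2\|g'\|_2^2$. For $q=1$, take $g(y)=\max\{-N,\min(y,N)\}$, with $N$ so large that $\Var g>A^2$. Put $s=(g-Eg)/\sqrt{\Var g}$. Integration by parts gives
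\[
\sqrt{\Var g}=\int sgp\le\int|Sg'|,
\]
and H\"older's inequality proves the claim.

Let $S_0$ be a continuously differentiable function with compact support in the interval $\{p>0\}$, scaled so that $s_0=S_0'/p$ has $\|s_0\|_2=1$. Then $s_0$ is bounded, and $C_0=\sup|S_0|/p<\infty$. For $k\ge1$, choose bounded continuous centered functions $s_k$ with
\[
\|s_k\|_2=2^{-k},\qquad\|(S_0+S_k)/p\|_q>2e^{k^3}.
\]

\emph{The model.} Let $\beta$ be smooth and supported in $(0,1)$, with $|\beta'|\le1$, and with $\beta'=1$ on an interval $D$ of positive length. Put $\theta_0=0$, $\theta_*=1/(4\sup|s_0|)$, and
\[
p_\theta=p\,\Big(1+\theta s_0+\sum_{k\ge1}\beta_k(\theta)s_k\Big),\qquad\beta_k(\theta)=n_k^{-1/2}\beta(\sqrt{n_k}\,\theta-k),\qquad|\theta|<\theta_* .
\]
The integers $n_k$ are chosen inductively, so large that the following hold.
\begin{enumerate}
\item We have $\sup|s_k|/\sqrt{n_k}\le2^{-k-1}$ and $(k+1)/\sqrt{n_k}<\theta_*$. For $k\ge2$, also $(k+1)/\sqrt{n_k}<(k-1)/\sqrt{n_{k-1}}$.
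\item With probability at least $1-1/k$, $\ n_k^{-1}\sum_{t\le n_k}|(S_0+S_k)/p|^q(Y_t)\ge(2e^{k^3})^q$.
\item For $k\ge2$, with probability at least $1-1/k$,
\[
(k+1)\sqrt{n_{k-1}/n_k}\,(3/2)^{n_{k-1}}\max_{t\le n_{k-1}}1/p(Y_t)\le1 .
\]
\end{enumerate}
The second requirement can be met by the law of large numbers.

The $\beta_k$ have disjoint supports, so $1/2\le p_\theta/p\le3/2$. The map $\theta\mapsto p_\theta/p$ is continuous in the supremum norm. It is continuously differentiable in $L^2(p\,dy)$, including at $0$, because $\|s_k\|_2\to0$; its derivative is $s_0+\sum_k\beta_k's_k$. Hence $\theta\mapsto\xi_\theta$ is continuously differentiable, and $I_0=1$. The derivative of $\int s_0p_\theta$ is at least $1/2$, which gives identifiability and (T1). Finally, $\dot F_\theta=S_0+\sum_k\beta_k'S_k$ is bounded by $3/2$, so $T$ is bounded.

\emph{Failure at $n=n_k$.} For $h\in k+D$ we have $\dot F_\theta=S_0+S_k$. By the second requirement, $J\ge e^{k^3}$ on this whole interval with probability tending to one. There $p_\theta/p=1+z$, where $z$ is centered, $|z|\le1/2$ and $\|z\|_2\le(k+2)/\sqrt n$. Since $\log(1+z)\ge z-z^2$, the negative part of $\log L$ has mean at most $(k+2)+(k+2)^2$. Jensen's inequality gives
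\[
\int_{k+D}LJ\,dh\ge\exp\{k^3-O_P(k^2)\}.
\]

The window $|h|\le k$ meets the support of $\beta_j$ only if $j>k$. Off those supports $J\le2C_0$, and the contribution to $\int LJ\,dh$ is $O_P(k)$. The supports with $j>k$ lie in $0<h\le(k+2)\sqrt{n_k/n_{k+1}}$. There $L\le(3/2)^{n_k}$ and $J\le3\max_t1/p(Y_t)$. By the third requirement, they contribute at most $3$ with probability tending to one. Therefore
\[
R(|h|\le k)\le O_P(k)\exp\{O_P(k^2)-k^3\}\overset P\to0 .
\]
The distribution $N(\Delta_n,1)$ gives this window mass tending to one in probability, so the BvM property fails. \qed

\section{Proof of Theorem~\ref{thm:universal}}

The transformation acts on root densities by an isometry of $L^2$ spaces. It changes neither the likelihood ratios, nor the tests, nor the supremum of $T$. We may thus assume that the observations lie in a bounded interval $\mathcal Y$. Assumptions~\ref{as:dqm}--\ref{as:mult} then hold with $q=1$ at every $\theta_0$, and the first claim is Theorem~\ref{thm:main}(ii).

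For the second claim, put
\[
\bar J(\theta)=\int_{\mathcal Y^d}\big|\det(\dot F_\theta(y_1),\dots,\dot F_\theta(y_d))\big|\,dy .
\]
Then $\int_\Theta\bar J\,d\theta\le\Leb(\mathcal Y)^d\sup T<\infty$. Fix $\theta_1\in\Theta$, and let $s$ be the score at $\theta_1$, truncated as in Step~2 above. The map $\mu(\theta)=\int s\,p_\theta$ is continuously differentiable, with nonsingular derivative at $\theta_1$. So it is a diffeomorphism on a ball $O$ around $\theta_1$. Countably many such balls cover $\Theta$, and it suffices to treat almost every $\theta_0\in O$.

Let $\Theta_j$ be increasing compact subsets of $\Theta$ whose interiors cover $\Theta$. Let $\nu_j$ be the image under $\mu$ of the measure $\one_{\Theta\setminus\Theta_j}\bar J\,d\theta$. These finite measures decrease, and their total masses tend to zero. By the differentiation theorem for measures \citep[Section~1.6]{evans}, for almost every $w\in\R^d$ and all $j$ the limit
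\[
f_j(w)=\lim_{\rho\to0}\frac{\nu_j(B(w,\rho))}{\Leb(B(w,\rho))}
\]
exists and is finite, and $\int f_j\le\nu_j(\R^d)$. Hence $f_j(w)\downarrow0$ for almost every $w$. For almost every $\theta_0\in O$, the point $w=\mu(\theta_0)$ has all these properties. Fix such a $\theta_0$.

Let $\Omega_n=\{|\sum_t(s(Y_t)-w)|\le M\sqrt n\}$, so that $P(\Omega_n^c)\le C/M^2$. This event implies
\[
\Omega_{n,\bi}=\Big\{\Big|\sum_{t\notin\bi}(s(Y_t)-w)\Big|\le M\sqrt n+2d\sup|s|\Big\}.
\]
Hoeffding's inequality in the direction of $\mu(\theta)-w$ gives $P_\theta(\Omega_{n,\bi})\le C_M\exp(-cn|\mu(\theta)-w|^2)$ for all $\theta\in\Theta$. By \eqref{eq:leaveout} with $q=1$, and by independence,
\[
n^{d/2}E\Big[\one_{\Omega_n}\int_{\Theta\setminus\Theta_j}LJ\,d\theta\Big]\le C_M\,n^{d/2}\int e^{-cn|w'-w|^2}\nu_j(dw')\longrightarrow C_M'f_j(w).
\]
For the limit, write the Gaussian kernel as a mixture of indicators of balls. Dominated convergence applies because $\sup_\rho\rho^{-d}\nu_j(B(w,\rho))<\infty$.

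For large $j$, the proof of Theorem~\ref{thm:main}(iii) gives $\int_{\Theta_j\setminus B_\delta}LJ\,d\theta=o_P(n^{-d/2})$. So for each $\varepsilon>0$,
\[
\limsup_nP\Big(n^{d/2}\int_{\Theta\setminus B_\delta}LJ\,d\theta>2\varepsilon\Big)\le\frac C{M^2}+\frac{C_M'f_j(w)}\varepsilon .
\]
Letting $j\to\infty$ and then $M\to\infty$ proves \eqref{eq:tail} with $B=\Theta$. \qed

\end{document}
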